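\documentclass[reqno,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\indbu}{\ind^{\!\!\textnormal{bu}}}

\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
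\DeclareMathOperator{\bdd}{bdd}
\newcommand{\dclu}{\dcl^{\textnormal{u}}}
\newcommand{\bddu}{\bdd^{\textnormal{u}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title[Local character for ultraimaginaries]{Local character of bounded ultraimaginary independence is a large cardinal axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact strength of local character for Hanson's bounded ultraimaginary independence $\indbu$. For hyperimaginary parameters it is provable in ZFC, in every theory. For ultraimaginary parameters of unrestricted arity it is refutable. For ultraimaginaries of arity at most $\mu$, it holds in all theories of size at most $\mu$ if and only if there is a $\mu^+$-strongly compact cardinal.

The full strength is already present in any one theory that interprets an infinite abelian group or carries a non-trivial algebraic pregeometry. For example, the least $\omega_1$-strongly compact cardinal is the least uncountable $\kappa$ such that, in algebraically closed fields, an element bounded over a set of countable-arity ultraimaginaries is always bounded over fewer than $\kappa$ of them. In a suitable $\omega$-stable theory, arity one is enough.

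We also answer a question of Hanson by exhibiting a weakly total $\indbu$-Morley sequence that is not total.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Local character is the axiom that makes an independence relation useful over large sets: however big $C$ is, the dependence of $b$ on $C$ is accounted for by a small subset of $C$. For forking it is equivalent to simplicity. For algebraic independence it holds in every theory \cite{Adler}, essentially because an element algebraic over $C$ is algebraic over a finite part of $C$.

Nothing of that kind is available for \emph{ultraimaginaries}, the classes of invariant equivalence relations. These objects arise in the group configuration for simple theories \cite{BTW} and were studied systematically by Wagner \cite{Wagner}, but Ben Yaacov \cite{BY} showed that finite character and extension both break down for them. Hanson \cite{Hanson} nevertheless found a relation that behaves well in arbitrary theories. Writing $\bddu(X)$ for the class of ultraimaginaries with boundedly many conjugates over $X$, he defines
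\[
b \indbu_A c \quad\Longleftrightarrow\quad \bddu(Ab)\cap\bddu(Ac)=\bddu(A).
\]
This holds exactly when $\Autf(\Mb/Ab)$ and $\Autf(\Mb/Ac)$ generate $\Autf(\Mb/A)$. The relation is symmetric and transitive, and it has full existence and extension over hyperimaginary bases.

Large cardinals come up twice in \cite{Hanson}. An Erd\H{o}s cardinal is used to build total $\indbu$-Morley sequences, a hypothesis that Watson \cite{Watson} has removed for theories with bounded $k$-splitting. And in \cite[Sec.~2]{Hanson}, Hanson suggests that local character should fail unless large cardinals intervene. In neither case is a lower bound proved. This leaves the question of whether the set theory is really part of the subject.

We show that it is, and we identify the cardinals. A cardinal $\kappa$ is \emph{$\delta$-strongly compact} if every $\Pc_\kappa(\Lambda)$ carries a fine $\delta$-complete ultrafilter. The countable case of our main result (Theorem~\ref{thm:main}) is the equivalence of the following.
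\begin{itemize}
\item There is an $\omega_1$-strongly compact cardinal.
\item In every countable theory, $\indbu$ has local character for ultraimaginaries of countable arity.
\item In the theory of the field of complex numbers, $\indbu$ has local character for ultraimaginaries of countable arity.
\end{itemize}
The complex numbers can be replaced by any countable theory that interprets an infinite abelian group, and by any countable non-trivial strongly minimal or o-minimal theory. So no amount of stability makes the large cardinal go away. The ultraimaginaries responsible are also the simplest ones, namely sequences modulo eventual equality. The cardinal itself can be read off exactly from $\bddu$ (Theorem~\ref{thm:exact}). Letting the arity vary, local character in all theories is equivalent to the tameness of all abstract elementary classes (Corollary~\ref{cor:global}). On the other hand, if the parameters are real or hyperimaginary, then local character holds outright (Proposition~\ref{prop:ZFC}).

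The closest precedents lie outside first-order model theory. Eda and Abe \cite{EdaAbe} related these cardinals to the question of whether the radical of $\Zb$ is computed on small subgroups, and Bagaria and Magidor \cite{BM} developed their theory. Makkai and Shelah \cite{MS} and Boney \cite{Boney} used sufficiently complete ultrafilters to obtain locality in non-elementary classes. Boney and Unger \cite{BU}, building on work of Shelah, recovered the large cardinals from tameness. Our upper bounds adapt this use of ultrafilters. Our lower bounds follow the same general plan as \cite{EdaAbe,BU}, which is to set up a system of constraints whose global solutions encode ultrafilters. What we add is a way to do this using only algebraic closure and eventual equality, inside a prescribed first-order theory.

Finally, in Section~\ref{sec:weak} we give a negative answer to \cite[Quest.~4.2]{Hanson}, which asks whether weakly total $\indbu$-Morley sequences are total.\footnote{Numbered references to \cite{Hanson} follow the January 2022 arXiv version.} These results fall short of a forking calculus for ultraimaginaries. They calibrate one axiom, and they do not address the existence of total $\indbu$-Morley sequences.

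\section{Ultraimaginaries and limits}

\noindent Fix a complete theory $T$ with monster model $\Mb$. Since we quantify over arbitrarily large sets of parameters, we regard $\Mb$ as class-sized, so that `small' and `bounded' both mean set-sized. By Fact~\ref{fact:basic}(2), one can equally well choose a large enough $\Mb$ for each argument.

An \emph{ultraimaginary} is the class $a_E$ of a small tuple $a$ under an automorphism-invariant equivalence relation $E$. Its \emph{arity} is the length of $a$, which we take to be a cardinal. A \emph{$\mu$-ultraimaginary} is one of arity at most $\mu$. For a set $C$ of ultraimaginaries, $\Aut(\Mb/C)$ is the group of automorphisms fixing each element of $C$. We write $\dclu(C)$ for the class of ultraimaginaries fixed by this group and $\bddu(C)$ for the class of those with a bounded orbit. As in \cite{Hanson}, hyperimaginaries are classes of countable tuples under countably type-definable equivalence relations.

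\begin{fact}[{\cite[Lem.~1.3, Prop.~1.4, Cor.~1.5]{Hanson}}]\label{fact:basic}
Let $C$ be a set of ultraimaginaries, and let $c$ list representatives of its elements.
\begin{enumerate}[(1)]
\item If $N$ is a model, then $\bddu(N)=\dclu(N)$.
\item If $b_F\in\bddu(C)$, then $b_F$ has at most $2^{|bc|+|T|}$ conjugates over $C$.
\item For each $\mu$, there are only boundedly many $\mu$-ultraimaginaries in $\bddu(C)$.
\end{enumerate}
\end{fact}

\begin{defn}
We say that $\indbu$ has \emph{local character in arity $\mu$} if there is a cardinal $\lambda$ such that for every $\mu$-ultraimaginary $b$ and every set $C$ of $\mu$-ultraimaginaries, there is $C_0\subseteq C$ with $|C_0|<\lambda$ and $b\indbu_{C_0}C$.
\end{defn}

We write $\Pc_\kappa(\Lambda)$ for the set of subsets of $\Lambda$ of size less than $\kappa$. The \emph{fine filter} on it is generated by the sets $\{d:\xi\in d\}$ for $\xi\in\Lambda$, and an ultrafilter is \emph{fine} if it extends this filter.

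\begin{defn}[\cite{BM}]
An uncountable cardinal $\kappa$ is \emph{$\delta$-strongly compact} if for every set $\Lambda$ there is a fine $\delta$-complete ultrafilter on $\Pc_\kappa(\Lambda)$.
\end{defn}

If $\mu$ is infinite and $\kappa$ is $\mu^+$-strongly compact, then $2^\mu<\kappa$. Indeed, the completeness of a fine $\mu^+$-complete ultrafilter on $\Pc_\kappa(\kappa)$ is a measurable cardinal in the interval $(\mu,\kappa]$.

Given an ultrafilter $\Uc$ on a set $D$ and tuples $(a^d)_{d\in D}$, we write $\lim_\Uc\tp(a^d/B)$ for the complete type consisting of the formulas over $B$ that hold of $a^d$ for almost all $d$. This makes sense as long as each coordinate of $a^d$ is defined for almost all $d$. An invariant relation $R$ is \emph{$\Uc$-closed} if, whenever $R(a^d)$ holds for almost all $d$, the realizations of $\lim_\Uc\tp(a^d)$ satisfy $R$. Type-definable relations are $\Uc$-closed for every $\Uc$.

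\begin{lem}\label{lem:closed}
If $|T|\leq\mu$ and $\Uc$ is $\mu^+$-complete, then every invariant relation on tuples of length at most $\mu$ is $\Uc$-closed.
\end{lem}
\begin{proof}
The type $\lim_\Uc\tp(a^d)$ contains at most $\mu$ formulas, so it is equal to $\tp(a^d)$ for almost all $d$.
\end{proof}

\section{Local character}

\noindent All of our positive results about $\indbu$ come from one lemma, which says that a set of ultraimaginaries is independent from a model in which it is suitably finitely satisfiable.

\begin{lem}\label{lem:coheir}
Let $C=\{c^i_{E_i}:i\in I\}$, let $I_0\subseteq I$, and let $C_0=\{c^i_{E_i}:i\in I_0\}$. Let $N$ be a model containing $c^i$ for each $i\in I_0$. Suppose there are an ultrafilter $\Uc$ on a set $D$ and functions $f_d:I\to I_0$ for $d\in D$ such that
\begin{enumerate}[(1)]
\item for each $i\in I$, the relation $E_i$ is $\Uc$-closed and $E_{f_d(i)}=E_i$ for almost all $d$, and
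\item $\tp((c^i)_{i\in I}/N)=\lim_\Uc\tp((c^{f_d(i)})_{i\in I}/N)$.
\end{enumerate}
Then $N\indbu_{C_0}C$.
\end{lem}
\begin{proof}
Fix $e\in\bddu(N)\cap\bddu(C)$, and let $\nu$ be the number of conjugates of $e$ over $C$. Let $(\sigma_\alpha)_{\alpha<\nu^+}$ be any elements of $\Aut(\Mb/C_0)$. It suffices to show that the $\sigma_\alpha e$ are not all distinct.

Let $B=\bigcup_\alpha\sigma_\alpha N$, and let $(g^{\alpha,i})_{\alpha<\nu^+,\,i\in I}$ realize
\[
\textstyle\lim_\Uc\tp\bigl((\sigma_\alpha c^{f_d(i)})_{\alpha<\nu^+,\,i\in I}\,/\,B\bigr).
\]
By (2), for each $\alpha$ we have $(\sigma_\alpha N,(g^{\alpha,i})_{i})\equiv(N,(c^i)_i)$. So there is an automorphism $\tau_\alpha$ that agrees with $\sigma_\alpha$ on $N$ and sends each $c^i$ to $g^{\alpha,i}$. By Fact~\ref{fact:basic}(1), $\tau_\alpha e=\sigma_\alpha e$.

Now fix $i$ and $\alpha$. For almost all $d$, the $E_i$-class of $c^{f_d(i)}$ is an element of $C_0$, so $\sigma_0c^{f_d(i)}$ and $\sigma_\alpha c^{f_d(i)}$ are $E_i$-equivalent. Since $E_i$ is $\Uc$-closed, $g^{0,i}$ and $g^{\alpha,i}$ are $E_i$-equivalent. It follows that $\tau_0^{-1}\tau_\alpha\in\Aut(\Mb/C)$. Therefore $\sigma_\alpha e=\tau_0(\tau_0^{-1}\tau_\alpha e)$ takes at most $\nu$ values.
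\end{proof}

\begin{prop}\label{prop:ZFC}
Let $|T|\leq\mu$, let $b$ be a $\mu$-ultraimaginary, and let $C$ be a set of hyperimaginaries. There is $C_0\subseteq C$ with $|C_0|\leq\mu^{\aleph_0}$ and $b\indbu_{C_0}C$. If $C$ consists of real or imaginary elements, then we can take $|C_0|\leq\mu$.
\end{prop}
\begin{proof}
Write $C=\{c^i_{E_i}:i\in I\}$, and let $\nu$ be $\mu$ plus the number of distinct relations $E_i$. Thus $\nu\leq\mu^{\aleph_0}$, and $\nu=\mu$ in the real or imaginary case. By closing off in $\omega$ steps, find a model $N$ and a set $I_0\subseteq I$, both of size at most $\nu$, such that
\begin{itemize}
\item $N$ contains a representative of $b$ and each $c^i$ with $i\in I_0$, and
\item whenever $\varphi$ is a formula over $N$ and $\varphi(c^{i_1},\dots,c^{i_n})$ holds, there are $j_1,\dots,j_n\in I_0$ such that $\varphi(c^{j_1},\dots,c^{j_n})$ holds and $E_{j_k}=E_{i_k}$ for each $k$.
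\end{itemize}
Let $D$ be the directed set of pairs $(s,\Phi)$ with $s\subseteq I$ and $\Phi\subseteq\tp((c^i)_{i\in I}/N)$ finite. For $d=(s,\Phi)$, choose $f_d:I\to I_0$ so that $(c^{f_d(i)})_{i}$ satisfies $\Phi$ and $E_{f_d(i)}=E_i$ for all $i$ that are in $s$ or occur in $\Phi$. Any ultrafilter containing all sets of the form $\{d':d'\geq d\}$ satisfies the hypotheses of Lemma~\ref{lem:coheir}. So $N\indbu_{C_0}C$, and hence $b\indbu_{C_0}C$.
\end{proof}

For general ultraimaginaries we need the ultrafilter to be complete, and this is where the large cardinal enters.

\begin{prop}\label{prop:upper}
Let $|T|\leq\mu$ and let $\kappa$ be $\mu^+$-strongly compact. For any ultraimaginary $b$ of arity at most $2^\kappa$ and any set $C$ of $\mu$-ultraimaginaries, there is $C_0\subseteq C$ with $|C_0|\leq2^\kappa$ and $b\indbu_{C_0}C$.
\end{prop}
\begin{proof}
Write $C=\{c^i_{E_i}:i\in I\}$. The \emph{profile over $B$} of a sequence $(i_\beta)_{\beta<\gamma}$ in $I$ is the pair consisting of $(E_{i_\beta})_{\beta<\gamma}$ and $\tp((c^{i_\beta})_{\beta<\gamma}/B)$. There are at most $2^{2^\mu}\leq 2^\kappa$ invariant equivalence relations of arity at most $\mu$. So if $|B|<\kappa$, the sequences of length less than $\kappa$ have at most $2^\kappa$ profiles over $B$.

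Since $(2^\kappa)^\kappa=2^\kappa$, closing off in $\kappa^+$ steps gives a model $N$ and a set $I_0\subseteq I$, both of size at most $2^\kappa$, such that
\begin{itemize}
\item $N$ contains a representative of $b$ and each $c^i$ with $i\in I_0$, and
\item for each $B\subseteq N$ of size less than $\kappa$, every sequence in $I$ of length less than $\kappa$ has the same profile over $B$ as some sequence in $I_0$.
\end{itemize}
Let $\Uc$ be a fine $\mu^+$-complete ultrafilter on $D=\Pc_\kappa(I\sqcup N)$. For $d\in D$, choose $f_d:I\to I_0$ so that $(f_d(i))_{i\in d\cap I}$ and $(i)_{i\in d\cap I}$ have the same profile over $d\cap N$. By fineness and Lemma~\ref{lem:closed}, the hypotheses of Lemma~\ref{lem:coheir} hold. So $N\indbu_{C_0}C$, and hence $b\indbu_{C_0}C$.
\end{proof}

When $b$ is itself bounded over $C$, a more direct argument gives what will turn out to be the optimal bound.

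\begin{prop}\label{prop:continuity}
Let $|T|\leq\mu$ and let $\Uc$ be a $\mu^+$-complete ultrafilter on $D$. Let $C$ and $(C_d)_{d\in D}$ be sets of $\mu$-ultraimaginaries such that each element of $C$ belongs to $C_d$ for almost all $d$. Then every $\mu$-ultraimaginary in $\bddu(C)$ is in $\bddu(C_d)$ for some $d$.
\end{prop}
\begin{proof}
Write $C=\{c^i_{E_i}:i\in I\}$ and $c=(c^i)_{i\in I}$. Suppose that the $\mu$-ultraimaginary $b_F$ is unbounded over each $C_d$, and fix a cardinal $\lambda$. For each $d$, choose $(\sigma_{d,\alpha})_{\alpha<\lambda}$ in $\Aut(\Mb/C_d)$ so that the $\sigma_{d,\alpha}b$ are pairwise $F$-inequivalent. Let $(b^\alpha g^\alpha)_{\alpha<\lambda}$ realize $\lim_\Uc\tp((\sigma_{d,\alpha}(bc))_{\alpha<\lambda}/c)$.

For each $\alpha$ there is an automorphism $\tau_\alpha$ sending $bc$ to $b^\alpha g^\alpha$. Lemma~\ref{lem:closed}, applied to each $E_i$, shows that $\tau_\alpha\in\Aut(\Mb/C)$. Applied to the complement of $F$, it shows that the $b^\alpha$ are pairwise $F$-inequivalent. As $\lambda$ was arbitrary, $b_F\notin\bddu(C)$.
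\end{proof}

\section{Ultrafilters from local character}

\noindent In this section $\acl$ is computed in $T^{\textnormal{eq}}$ unless we say otherwise.

\subsection{Splitting systems}

\noindent We want an element that depends on a large number of independent pieces, in such a way that the dependence can be traced through any division of the pieces into two parts.

\begin{defn}\label{defn:split}
A \emph{splitting system on $D$ over $A$} is a family $(v_t)_{t\in\Theta}$ of imaginaries, together with \emph{labels} $X_t\subseteq D$ and a \emph{root} $r\in\Theta$, such that
\begin{enumerate}[(S1)]
\item $X_r=D$,
\item for each $t$ and each partition $X_t=Y\sqcup Z$, there are $t',t''\in\Theta$ with $X_{t'}=Y$, $X_{t''}=Z$, and $v_t\in\acl(Av_{t'}v_{t''})$, and
\item for each $d\in D$, we have $v_r\notin\acl(A\cup\{v_t:d\notin X_t\})$.
\end{enumerate}
We say that $T$ \emph{has splitting systems} if there is one on every non-empty set $D$, over some $A$.
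\end{defn}

\begin{prop}\label{prop:group}
If $T$ interprets an infinite abelian group, possibly with parameters, then $T$ has splitting systems.
\end{prop}
\begin{proof}
Let $G$ be such a group, defined over $A$. We take $\Theta=\Pc(D)$, with each set as its own label. It suffices to find elements $v_X$ (for $X\subseteq D$) and $w_{d,n}$ (for $d\in D$ and $n<\omega$) of $G$ such that
\begin{itemize}
\item $v_{Y\sqcup Z}=v_Y+v_Z$ for disjoint $Y$ and $Z$, and
\item for each $d$, the $w_{d,n}$ are distinct realizations of $\tp(v_D/A\cup\{v_X:d\notin X\})$.
\end{itemize}
By compactness, we only need to satisfy the second condition for $d$ in a finite set $D_0$. Order $D_0$, and let $(a_{d,n})$ be a non-constant $A$-indiscernible sequence in $G$ indexed by $D_0\times\omega$ with the lexicographic order. Put
\[
\textstyle v_X=\sum_{d\in X\cap D_0}a_{d,0}\qquad\text{and}\qquad w_{d,n}=v_D-a_{d,0}+a_{d,n}.
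\]
By indiscernibility, some automorphism over $A$ sends $a_{d,0}$ to $a_{d,n}$ and fixes $a_{d',0}$ for all $d'\neq d$. It sends $v_D$ to $w_{d,n}$ and fixes $v_X$ whenever $d\notin X$.
\end{proof}

A group is not actually needed. If we allow many nodes to carry the same label, we can do without associativity.

\begin{prop}\label{prop:geometry}
Suppose that $P$ is an $A$-invariant class of imaginaries on which algebraic closure over $A$ satisfies exchange, and that $P$ contains elements $a_0,a_1,a_2$ that are pairwise independent but not independent over $A$. Then $T$ has splitting systems.
\end{prop}
\begin{proof}
Work over $A$, and call any conjugate of any permutation of $(a_0,a_1,a_2)$ a \emph{triangle}. Each element of a triangle is algebraic over the other two, but not over either one alone.

Let $\Theta$ be the tree of height $\omega$ whose root has label $D$ and in which each node $t$ has, for each partition $X_t=Y\sqcup Z$, a separate pair of children with labels $Y$ and $Z$. Well-order these pairs level by level. Let $v_r=a_0$. Given the next pair $t',t''$, with parent $t$, choose $v_{t'}$ and $v_{t''}$ so that $(v_t,v_{t'},v_{t''})$ is a triangle and $v_{t'}$ is not algebraic over the elements chosen earlier. This is possible because $v_t$ is conjugate to some $a_i$. Since $v_{t'}\in\acl(v_tv_{t''})$, the element $v_{t''}$ is not algebraic over the earlier elements either. Clearly (S1) and (S2) hold.

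For (S3), fix $d\in D$. From each pair select a child whose label omits $d$, and let $S$ be the set of elements attached to the selected children. By construction, $v_r$ followed by the elements of $S$ is an independent sequence, so $v_r\notin\acl(S)$. It remains to show that $v_t\in\acl(S)$ whenever $d\notin X_t$. We argue by induction on the height of $t$. If $t$ is selected, there is nothing to prove. If not, then the other member $t'$ of its pair is selected. Both labels then omit $d$, and so does the label of their parent $s$. Hence $v_t\in\acl(v_sv_{t'})\subseteq\acl(S)$.
\end{proof}

\subsection{Germs}

\noindent For an infinite cardinal $\theta$, the \emph{germ} of a sequence $(a_\alpha)_{\alpha<\theta}$ of imaginaries is its class under the relation of being equal for all sufficiently large $\alpha$. This is a $\theta$-ultraimaginary.\footnote{Germs of $\omega$-sequences are Ben Yaacov's counterexample to finite character; see \cite{BY} and the discussion in \cite[Sec.~2]{Wagner}.} We say that a sequence $(X_\alpha)_{\alpha<\theta}$ of subsets of $D$ \emph{vanishes} if each $d\in D$ lies outside $X_\alpha$ for all sufficiently large $\alpha$.

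\begin{lem}\label{lem:ultrafilter}
Let $\mu$ be infinite. Let $\Ac\subseteq\Pc(D)$ satisfy
\begin{enumerate}[(1)]
\item $D\in\Ac$,
\item if $Y\sqcup Z\in\Ac$, then $Y\in\Ac$ or $Z\in\Ac$, and
\item no sequence of members of $\Ac$ of infinite length $\theta\leq\mu$ vanishes.
\end{enumerate}
Then there is a $\mu^+$-complete ultrafilter on $D$, each member of which contains a member of $\Ac$.
\end{lem}
\begin{proof}
Call a set \emph{null} if it has no subset in $\Ac$. By (3), $\varnothing\notin\Ac$, so by (1) and (2) the null sets form a proper ideal.

This ideal is $\mu^+$-complete. If not, let $\theta\leq\mu$ be least such that some union of $\theta$ null sets is not null. Then $\theta$ is infinite, and there are an increasing sequence $(N_\alpha)_{\alpha<\theta}$ of null sets and a set $X\in\Ac$ with $X\subseteq\bigcup_\alpha N_\alpha$. By (2), each $X\setminus N_\alpha$ is in $\Ac$. These sets form a vanishing sequence, contradicting (3).

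An $\omega$-sequence of pairwise disjoint sets vanishes, so by (3) there is no infinite family of pairwise disjoint non-null sets. Consequently there is a non-null set $W$ that cannot be partitioned into two non-null sets. Then $\{Y\subseteq D:W\setminus Y\text{ is null}\}$ is a $\mu^+$-complete ultrafilter with no null members.
\end{proof}

\begin{prop}\label{prop:lower}
Let $(v_t)_{t\in\Theta}$ be a splitting system on $D$ over $A$, let $\mu$ be infinite, and let $\Fc$ be a filter on $D$. Let $C^\ast$ consist of the elements of $A$ and the germs of all sequences $(v_{t_\alpha})_{\alpha<\theta}$ such that $\omega\leq\theta\leq\mu$ and $(X_{t_\alpha})_{\alpha<\theta}$ vanishes. Put
\[
C_d=C^\ast\cup\{v_t:d\notin X_t\}\qquad\text{and}\qquad C=C^\ast\cup\{v_t:D\setminus X_t\in\Fc\}.
\]
\begin{enumerate}[(1)]
\item For each $d\in D$, $v_r\notin\bddu(C_d)$.
\item If $v_r\notin\bddu(C)$, then $\Fc$ extends to a $\mu^+$-complete ultrafilter.
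\end{enumerate}
\end{prop}
\begin{proof}
For (1), note that each sequence in the definition of $C^\ast$ has a tail inside $\{v_t:d\notin X_t\}$. So every automorphism fixing $A\cup\{v_t:d\notin X_t\}$ fixes $C_d$, and we are done by (S3).

For (2), let $K=\acl(A\cup\{v_t:t\in\Theta\})$. Since $K$ is small, there is $\sigma\in\Aut(\Mb/C)$ with $\sigma v_r\notin K$. Let
\[
\Ac=\{X_t:\sigma v_t\notin K\}.
\]
We check the conditions of Lemma~\ref{lem:ultrafilter}. The first holds by (S1). The second holds by (S2), because $\sigma$ fixes $A$ and $K$ is algebraically closed. For the third, suppose that $(X_{t_\alpha})_{\alpha<\theta}$ vanishes. Then $\sigma$ fixes the germ of $(v_{t_\alpha})_{\alpha<\theta}$, so $\sigma v_{t_\alpha}=v_{t_\alpha}\in K$ for all large $\alpha$. Thus the $t_\alpha$ cannot all witness membership in $\Ac$.

Let $\Uc$ be the resulting ultrafilter. If $Y\in\Fc$, then $\sigma$ fixes every $v_t$ with $X_t\subseteq D\setminus Y$. So $D\setminus Y$ contains no member of $\Ac$, and therefore $Y\in\Uc$.
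\end{proof}

\section{The strength of local character}

\noindent We can now put the two halves together.

\begin{thm}\label{thm:exact}
Let $\mu$ be infinite and $\kappa$ uncountable, and let $T_0$ be any theory of size at most $\mu$ that has splitting systems. The following are equivalent.
\begin{enumerate}[(1)]
\item $\kappa$ is $\mu^+$-strongly compact.
\item In every theory of size at most $\mu$, if $C$ is a set of $\mu$-ultraimaginaries, then every $\mu$-ultraimaginary in $\bddu(C)$ is in $\bddu(C_0)$ for some $C_0\subseteq C$ with $|C_0|<\kappa$.
\item In $T_0$, if $C$ is a set of imaginaries and germs of length at most $\mu$, then every imaginary in $\bddu(C)$ is in $\bddu(C_0)$ for some $C_0\subseteq C$ with $|C_0|<\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Apply Proposition~\ref{prop:continuity} to a fine $\mu^+$-complete ultrafilter on $D=\Pc_\kappa(C)$, with $C_d=d$.

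(2)$\Rightarrow$(3). This is a special case.

(3)$\Rightarrow$(1). Fix a set $\Lambda$, and let $\Fc$ be the fine filter on $D=\Pc_\kappa(\Lambda)$. Take a splitting system on $D$, and let $C^\ast$, $C_d$, and $C$ be as in Proposition~\ref{prop:lower}.

Let $C_0\subseteq C$ have size less than $\kappa$. Write each element of $C_0\setminus C^\ast$ as $v_t$ with $D\setminus X_t\in\Fc$, and choose a finite $s_t\subseteq\Lambda$ that is contained in no member of $X_t$. The union $d$ of these sets $s_t$ has size less than $\kappa$, and $C_0\subseteq C_d$. So $v_r\notin\bddu(C_0)$ by Proposition~\ref{prop:lower}(1).

As $C_0$ was arbitrary, (3) gives $v_r\notin\bddu(C)$. By Proposition~\ref{prop:lower}(2), $\Fc$ extends to a $\mu^+$-complete ultrafilter.
\end{proof}

\begin{thm}\label{thm:main}
Let $\mu$ be infinite, and let $T_0$ be any theory of size at most $\mu$ that has splitting systems. The following are equivalent.
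\begin{enumerate}[(1)]
\item There is a $\mu^+$-strongly compact cardinal.
\item In every theory of size at most $\mu$, $\indbu$ has local character in arity $\mu$.
\item In $T_0$, $\indbu$ has local character in arity $\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Proposition~\ref{prop:upper}, and (2)$\Rightarrow$(3) is immediate. For (3)$\Rightarrow$(1), let $\lambda$ be an uncountable cardinal witnessing local character. If $b\in\bddu(C)$ and $b\indbu_{C_0}C$, then $b\in\bddu(C_0)$. So $\lambda$ satisfies condition (3) of Theorem~\ref{thm:exact}, and it is $\mu^+$-strongly compact.
\end{proof}

The proof of (3)$\Rightarrow$(1) only needs local character for finite real tuples $b$, since an imaginary can be replaced by a representative. It also shows that any $\lambda$ witnessing local character in arity $\mu$ is greater than $\mu$. This gives the following in ZFC.

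\begin{cor}
If $T$ has splitting systems, then no single cardinal witnesses local character in all arities, even for finite real tuples $b$. \qed
\end{cor}

A cardinal $\kappa$ is \emph{almost strongly compact} if it is $\delta$-strongly compact for every $\delta<\kappa$. The existence of a proper class of these is equivalent to the existence of a $\delta$-strongly compact cardinal for every $\delta$, and also to the tameness of all abstract elementary classes \cite{BU}. Combining this with Theorem~\ref{thm:main} gives the next result.

\begin{cor}\label{cor:global}
The following are equivalent.
\begin{enumerate}[(1)]
\item In every theory, $\indbu$ has local character in each arity.
\item In $\mathsf{ACF}_0$, $\indbu$ has local character in each arity.
\item There is a proper class of almost strongly compact cardinals.
\item Every abstract elementary class is tame. \qed
\end{enumerate}
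\end{cor}

The same method detects smaller large cardinals.

\begin{cor}
Let $T$ be a countable theory with splitting systems, and let $\theta$ be an infinite regular cardinal. The following are equivalent.
\begin{enumerate}[(1)]
\item There is a uniform $\omega_1$-complete ultrafilter on $\theta$.
\item For every increasing chain $(B_\alpha)_{\alpha<\theta}$ of sets of $\omega$-ultraimaginaries, every imaginary in $\bddu(\bigcup_\alpha B_\alpha)$ is in some $\bddu(B_\alpha)$.
\end{enumerate}
In particular, some $\theta$ satisfies \emph{(2)} if and only if there is a measurable cardinal.
\end{cor}
\begin{proof}
(1)$\Rightarrow$(2) follows from Proposition~\ref{prop:continuity}. For the converse, apply Proposition~\ref{prop:lower} with $\mu=\omega$ to the co-bounded filter on $D=\theta$, and let $B_\alpha=C^\ast\cup\{v_t:X_t\subseteq\alpha\}$. Then $B_\alpha\subseteq C_\alpha$ and $\bigcup_\alpha B_\alpha=C$.
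\end{proof}

\subsection{Geometric theories}

\noindent Some hypothesis on $T_0$ is needed in Theorem~\ref{thm:exact}. When algebraic closure satisfies exchange, we can say exactly what happens for real elements.

\begin{prop}
Let $|T|\leq\mu$, and suppose that algebraic closure satisfies exchange on the home sort.
\begin{enumerate}[(1)]
\item If this pregeometry is disintegrated, then a real element bounded over a set $C$ of ultraimaginaries is bounded over a subset of $C$ with at most one element.
\item Otherwise, an uncountable $\kappa$ is $\mu^+$-strongly compact if and only if every real element bounded over a set of $\mu$-ultraimaginaries is bounded over fewer than $\kappa$ of them.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), suppose that $b$ is unbounded over $\varnothing$ and over each $c^i_{E_i}\in C$. Choose $\sigma_i\in\Aut(\Mb/c^i_{E_i})$ with $\sigma_ib\notin\acl(c^i)$. Then $\sigma_i^{-1}c^i$ is a representative of $c^i_{E_i}$ over which $b$ is not algebraic. By disintegration, $b$ is not algebraic over the union of these representatives. So $b\notin\bddu(C)$.

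For (2), the pregeometry has a minimal dependent set with at least three elements. After naming all but three of them, Proposition~\ref{prop:geometry} gives splitting systems consisting of real elements. The proof of Theorem~\ref{thm:exact} now applies.
\end{proof}

\begin{quest}
Does $\indbu$ have local character in arity $\omega$, provably in ZFC, in the theory of an infinite set or in $\mathsf{DLO}$? More generally, is there a ZFC proof of local character for every theory without splitting systems?
\end{quest}

\subsection{Arity one}

\noindent One might suspect that the large cardinal is caused by the infinite tuples in the definition of a germ. It is not. The following argument is a model-theoretic form of the construction for abelian groups in \cite{EdaAbe}.

\begin{fact}[{\L o\'s, Eda; see \cite[Sec.~III.3]{EM}}]\label{fact:Eda}
Every homomorphism $\Zb^D\to\Zb$ has the form $f\mapsto\sum_{k<m}n_k\lim_{\Uc_k}f$, where the $n_k$ are non-zero integers and the $\Uc_k$ are distinct $\omega_1$-complete (possibly principal) ultrafilters on $D$.
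\end{fact}

Let $T_H$ be the theory of an infinite-dimensional $\Qb$-vector space with a predicate $H$ for a basis. In $\Mb$, the set $H$ is linearly independent, and by compactness its span has unbounded codimension. The theory is $\omega$-stable: over a countable model $M$, there are countably many orbits of vectors in the span of $M\cup H$ and one orbit outside it.

\begin{thm}
An uncountable cardinal $\kappa$ is $\omega_1$-strongly compact if and only if, in $T_H$, every real element bounded over a set of ultraimaginaries of arity one is bounded over fewer than $\kappa$ of them. In particular, $\indbu$ has local character in arity one in $T_H$ if and only if there is an $\omega_1$-strongly compact cardinal.
\end{thm}
\begin{proof}
In view of Theorems~\ref{thm:exact} and~\ref{thm:main}, we only need to derive strong compactness of $\kappa$ from the stated property. Let $\Fc$ be the fine filter on $D=\Pc_\kappa(\Lambda)$. Let $L$ be the subgroup generated by $H$, which is invariant and free abelian on $H$. Choose a linear embedding $v:\Qb^D\to\Mb$ whose image meets the span of $H$ trivially. Let $b=v(1_D)$, and let
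\[
C=\{v(f)+L:f\in\Zb^D\}\cup\{v(f):f\in\Zb^D,\ f^{-1}(0)\in\Fc\}.
\]

Suppose that $C_0\subseteq C$ has size less than $\kappa$. As in the proof of Theorem~\ref{thm:exact}, there is $d\in D$ such that $f(d)=0$ for every real element $v(f)$ of $C_0$. Let $\varepsilon$ be a linear functional on $\Mb$ that vanishes on $H$ and satisfies $\varepsilon(v(f))=f(d)$ for all $f$. For each $h\in H$, the map $x\mapsto x+\varepsilon(x)h$ is an automorphism that fixes $C_0$ and sends $b$ to $b+h$. So $b\notin\bddu(C_0)$.

By hypothesis, there is therefore $\sigma\in\Aut(\Mb/C)$ that moves $b$. The map $f\mapsto\sigma v(f)-v(f)$ is a non-zero homomorphism $\Zb^D\to L$. Composing with a suitable coordinate function on $L$, we get a non-zero homomorphism $\varphi:\Zb^D\to\Zb$ that kills every $f$ with $f^{-1}(0)\in\Fc$. Write $\varphi$ as in Fact~\ref{fact:Eda}. If $\Uc_0$ did not extend $\Fc$, there would be $X\in\Uc_0$ with $D\setminus X\in\Fc$ and $X\notin\Uc_k$ for all $k>0$. Then $0=\varphi(1_X)=n_0$, which is absurd. So $\Uc_0$ is a fine $\omega_1$-complete ultrafilter.
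\end{proof}

\section{Weakly total \texorpdfstring{$\indbu$}{bu}-Morley sequences}\label{sec:weak}

\noindent An indiscernible sequence is a \emph{total} $\indbu$-Morley sequence (over $\varnothing$) if $I\indbu J$ whenever $I+J$ is indiscernible with the same Ehrenfeucht--Mostowski type. It is \emph{weakly total} if this holds whenever $I$ is finite \cite[Def.~4.1]{Hanson}. To separate the two notions, we need a sequence with a center that no finite part of the sequence can locate.

Let $T$ be the discrete two-sorted theory of an infinite-dimensional real inner product space. Two tuples of vectors with the same inner products have the same type, because for finite tuples a product of reflections takes one to the other. Call a family of vectors \emph{regular} if $\langle u,u\rangle=2$ for each member and $\langle u,u'\rangle=1$ for distinct members. Regular sequences are indiscernible. To get one, add a fixed unit vector $c$ to each member of an orthonormal sequence orthogonal to $c$.

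\begin{thm}
A regular sequence $(b_i)_{i<\omega}$ is a weakly total $\indbu$-Morley sequence that is not total.
\end{thm}
\begin{proof}
For a regular $\omega$-sequence $I$, let $m_n(I)$ be the mean of its first $n$ terms. Let $E(I,J)$ hold if for each rational $\varepsilon>0$ we have $\|m_n(I)-m_n(J)\|<\varepsilon$ for all large $n$. This is an invariant equivalence relation. If $I+J$ is regular, then $\|m_n(I)-m_n(J)\|^2=2/n$, so $I_E=J_E$. Mutually orthogonal copies of $I$ are inequivalent, so $I_E\notin\bddu(\varnothing)$. Hence the sequence is not total.

Now let $I+J$ be regular, with $I$ of finite length $n\geq1$, and fix $e\in\bddu(I)\cap\bddu(J)$. Call a regular $n$-tuple $I'$ \emph{good} if $e\in\bddu(I')\cap\bddu(J')$ for some $J'$, of the same order type as $J$, with $I'+J'$ regular. We will show that every regular $n$-tuple is good. It then follows that every conjugate of $e$ lies in $\bddu(I)$, so that $e\in\bddu(\varnothing)$ by Fact~\ref{fact:basic}(3).

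We use repeatedly that, by Fact~\ref{fact:basic}(1), $\Autf(\Mb/X)$ fixes $\bddu(X)$ pointwise for any real set $X$. For a regular $n$-tuple $I'$, let $p=\frac{1}{n+1}\sum_{u\in I'}u$. Then $\langle p,u\rangle=1$ for $u\in I'$, and $\|p\|^2=\rho$, where $\rho=\frac{n}{n+1}$.

\vspace{0.5em}
\noindent\emph{Claim.} If $I'$ is good and $I''$ is an $n$-tuple with $I'+I''$ regular, then $I''$ is good.

\vspace{0.25em}
\noindent\emph{Proof of claim.} Let $J'$ witness that $I'$ is good. Extend $I'+I''$ to a regular sequence $I'+I''+I_2+I_3+\dots+J''$, where each $I_k$ has length $n$ and $J''$ has the order type of $J$. Write $J'=p+W'$ and $J''=p+W''$. The families $W'$ and $W''$ are orthogonal to $I'$ and have the same inner products. Choose copies $(W_k)_{k<\omega}$ of $W'$ that are orthogonal to each other and to $I'$, $W'$, and $W''$. Each of $J'$ and $J''$, followed by $(p+W_k)_{k<\omega}$, is an $I'$-indiscernible sequence. So $J'$ and $J''$ have the same Lascar strong type over $I'$, and hence $e\in\bddu(J'')$.

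The sequence $I',I'',I_2,\dots$ is $J''$-indiscernible, so $I'$ and $I''$ have the same Lascar strong type over $J''$. Hence $e\in\bddu(I'')$, and $J''$ witnesses that $I''$ is good. \hfill$\square_{\text{claim}}$

\vspace{0.5em}
A \emph{center} of a regular $n$-tuple $I'$ is a unit vector $c$ with $\langle c,u\rangle=1$ for all $u\in I'$. The centers are the vectors $p+q$ with $q$ orthogonal to $I'$ and $\|q\|^2=1-\rho$. Suppose that $I'$ and $I''$ have a common center $c$. Let $K=(c+w_i)_{i<n}$, where the $w_i$ are orthonormal and orthogonal to $c$, $I'$, and $I''$. Then $I'+K$ and $K+I''$ are regular. So by the claim, if one tuple with center $c$ is good, then all of them are. In this case call $c$ good.

Taking two orthogonal choices of $q$ gives two centers of one tuple with inner product $\rho$. Since inner products determine types, any two unit vectors with inner product $\rho$ are centers of a common tuple. So if one of them is good, so is the other. Finally, there is a $k$ such that in an infinite-dimensional real inner product space, any two unit vectors are joined by a path of at most $k$ unit vectors with consecutive inner products equal to $\rho$. This is a first-order statement, so it holds in $\Mb$. Since $I$ is good, every unit vector is good, and so is every regular $n$-tuple.
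\end{proof}

\end{document}
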